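\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\mathrm{Z}}
\newcommand{\zI}{\mathrm{Z}^{\mathrm{I}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CSs}{\mathrm{CS}^*_{\mathbb{C}}(X)}
\newcommand{\SCS}{\mathrm{S}_{\mathrm{CS}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A Short Proof of the Radial Limit Theorem\\ for Seifert Fibered Homology Spheres}
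\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andersen and Misteg\aa rd showed that the GPPV invariant of a Seifert fibered homology sphere is a Borel--Laplace sum of the Ohtsuki series, and that it has an asymptotic expansion at $e^{2\pi i/k}$, indexed by complex Chern--Simons values, whose constant term is the WRT invariant. We give a short proof, free of their parity assumptions. The limit is read off from the surgery formula: the colourings which that formula omits contribute nothing, by a change of sign on subtrees and the identity $\sum_v(2-\deg v)=2$. This argument applies to every negative definite plumbed homology sphere. The existence of the limit then forces the cancellations needed for the full expansion.
\end{abstract}

\section*{Introduction}

Let $Y$ be an oriented integral homology sphere which bounds a negative definite plumbing. Two quantum invariants are attached to $Y$. One is the sequence of Witten--Reshetikhin--Turaev invariants $\tau_k(Y)$, $k\ge2$, normalized so that $\tau_k(S^3)=1$ and $\tau_k(S^2\times S^1)=\sqrt{k/2}\,/\sin(\pi/k)$. The other is the series $\hat\z_0(Y;q)$ of Gukov, Pei, Putrov and Vafa \cite{GPPV}. We write $\e(a)=e^{2\pi ia}$ and $q_k^a=\e(a/k)$, and $q^a=\e(a\tau)$ for $\tau$ in the upper half-plane. For such $Y$ the radial limit conjecture \cite{GPPV,GM} is the identity
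\begin{equation}\label{eq:limit}
\frac{1}{2i\sqrt{2k}}\ \lim_{\tau\to1/k}\hat\z_0(Y;q)=\frac{\tau_k(Y)}{\tau_k(S^2\times S^1)} .
\end{equation}

Fix pairwise coprime integers $p_1,\dots,p_n\ge2$, with $n\geq3$ and product $P$. Let
\[X=\Sigma(p_1,\dots,p_n)\]
be the corresponding Seifert fibered homology sphere, oriented so that its Euler number is $-1/P$. The main theorem of Andersen and Misteg\aa rd \cite[Theorem 4]{AM} refines \eqref{eq:limit} for $X$ to a full asymptotic expansion. We reprove it, together with the results of \cite{AM} on which it rests. The numbering of Theorems \ref{thm:cs}--\ref{thm:main} follows the arXiv version of \cite{AM}, to which all our comments refer.
\begin{itemize}
\item Theorem \ref{thm:cs} lists the complex Chern--Simons values of $X$.
\item Theorem \ref{thm:borel} matches them with the poles of the Borel transform of the Ohtsuki series.
\item Theorem \ref{thm:resum} recovers $\hat\z_0(X;q)$ from this Borel transform.
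\item Theorem \ref{thm:main}, the main theorem, expands $\hat\z_0(X;q)$ at $q_k$.
\item Theorem \ref{thm:tree} is \eqref{eq:limit} for every $Y$. Its proof is the source of the simplification.
\end{itemize}

\subsection*{Complex Chern--Simons values}

Let $\SCS(A)=\frac1{8\pi^2}\int_X\tr(A\,dA+\frac23A^3)\in\C/\Z$, and let $\CSs$ be the set of its values on non-trivial flat $\SL(2,\C)$-connections. Call $m\in\Z$ \emph{admissible} if at least three of the $p_j$ do not divide $m$. Put $\theta_m=-m^2/4P \bmod\Z$.

\begin{theorem}\label{thm:cs}
We have $\CSs=\{\theta_m : m\text{ admissible}\}$.
\end{theorem}

\subsection*{The Borel transform of the Ohtsuki series}

Define
\[
G(z)=\frac{\prod_{j=1}^n(z^{P/p_j}-z^{-P/p_j})}{(z^P-z^{-P})^{n-2}},\qquad
F(y)=G(e^{y/2P}),\qquad g(y)=\frac{iy^2}{8\pi P}.
\]
With $\mathfrak s$ the Dedekind sum and with principal square roots, put
\[
\kappa=\sqrt{2\pi iP},\qquad \lambda=\frac{e^{\pi i/4}}{\sqrt{8P}},\qquad
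\Delta=\frac14\Big(3-\frac1P+12\sum_{j=1}^n\mathfrak s(P/p_j,p_j)\Big).
\]
Let $\z_0\in x^{-1/2}\C[[x^{-1}]]$ be the expansion as $x\to+\infty$ of the holomorphic function
\[
\zI(x)=\frac1{2\pi i}\int_{e^{\pi i/4}\R}F(y)e^{xg(y)}\,dy,\qquad \re x>0 .
\]
Lawrence and Rozansky \cite{LR} showed that $\z_0$ is the Ohtsuki series of $X$ multiplied by $(\lambda\sqrt x)^{-1}q^\Delta(q^{1/2}-q^{-1/2})$, where $q=\e(1/x)$. As in \cite{AM}, this fact gives $\z_0$ its name. It is not used in any proof.

\begin{theorem}\label{thm:borel}
The Borel transform of $\z_0$ is the resurgent function
\begin{equation}\label{eq:borel}
\mathcal B(\z_0)(\zeta)=\frac{\kappa}{\pi i\sqrt\zeta}\,G\big(e^{\kappa\sqrt\zeta/P}\big).
\end{equation}
Its poles, taken modulo $2\pi i\Z$, form the set $-2\pi i\,\CSs$.
\end{theorem}

\subsection*{The GPPV invariant as a resummation}

Write $G(z)=\sum_m\chi_mz^m$ for $0<|z|<1$. Let $\varGamma$ be the sum of the two outgoing rays $\varGamma_\pm=e^{i(\pi/2\mp\delta)}\R_+$, where $\delta>0$ is so small that $\re(\zeta/\tau)>0$ on both.

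\begin{theorem}\label{thm:resum}
For $\tau$ in the upper half-plane,
\[
q^\Delta\hat\z_0(X;q)=\sum_m\chi_mq^{m^2/4P}=\frac\lambda{\sqrt\tau}\int_\varGamma e^{-\zeta/\tau}\,\mathcal B(\z_0)(\zeta)\,d\zeta .
\]
\end{theorem}

\subsection*{The expansion at a root of unity}

Let $\Lambda$ be the ring $\Q(e^{\pi i/P})[(\pi i)^{-1}]$. For an integer $k\ge2$ and $t>0$ put
\[
x_t=k+\frac{2Pt}{\pi i},\qquad q_{k,t}=\e(1/x_t),\qquad
\widetilde\z_k(X)=4e^{\pi i/4}\sqrt P\,q_k^{\Delta}\,\frac{\tau_k(X)}{\tau_k(S^2\times S^1)} .
\]
Let $\check\z^{\mathrm I}(k,t)$ be the convergent Taylor series in $t$ of $\zI(x_t)-\zI(k)$. It is the contribution of the trivial connection.

\begin{theorem}[Main theorem]\label{thm:main}
There is a unique family of series $\check\z_\theta(k,t)\in t\,\Lambda[k][[t]]$, $\theta\in\CSs$, of degree at most $n-3$ in $k$, such that for every integer $k\ge2$ we have the Poincar\'e expansion
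\begin{equation}\label{eq:main}
\frac{q_{k,t}^\Delta\,\hat\z_0(X;q_{k,t})}{2\lambda\sqrt{x_t}}\ \underset{t\to0}{\sim}\
\widetilde\z_k(X)+\check\z^{\mathrm I}(k,t)+\sum_{\theta\in\CSs}\e(k\theta)\,\check\z_\theta(k,t).
\end{equation}
Moreover, $X$ satisfies the radial limit conjecture \eqref{eq:limit} for every $k\geq 2$.
\end{theorem}

\begin{remark}
In \cite{AM} both $P$ and $k$ are assumed even. The statement printed there also needs some corrections, which are built into ours. It has $\sqrt k$ for $2\sqrt{x_t}$ and omits $\check\z^{\mathrm I}$, and Remark \ref{rem:needed} shows that it cannot hold in that form. Its coefficient ring $\Q[\pi i]$ lacks the cyclotomic Laurent coefficients of $F$ which enter the formula for $\check\z_\theta$. Finally, we have recomputed $\lambda$, the sign of $\chi_m$ and the constant in $\widetilde\z_k(X)$.
\end{remark}

The constant term of \eqref{eq:main} comes from the following statement, which we prove directly from the definitions of the two invariants. For radial approach it is due to Murakami \cite{Mu}.

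\begin{theorem}\label{thm:tree}
Let $Y$ be a negative definite plumbed integral homology sphere and let $k\ge2$. Then \eqref{eq:limit} holds as $\tau\to1/k$ non-tangentially.
\end{theorem}

\subsubsection*{Comparisons with the literature}

A proof of \eqref{eq:limit} has to show that the divergent terms at $q_k$ cancel, and it has to identify the finite part. For $n=3$ this was done with $L$-series by Lawrence--Zagier \cite{LZ} and Hikami \cite{Hi}. For general $n$ the closest earlier proofs are the following.
\begin{itemize}
\item Andersen and Misteg\aa rd \cite{AM} start from the exact integral formula of \cite{LR} for $\tau_k(X)$. They get the cancellation from a mean value lemma, which needs the parity assumptions, and they match the finite parts through identities for Bernoulli polynomials.
\item Fuji, Iwaki, H.~Murakami and Terashima \cite{FIMT} start from the evaluation in \cite{LR} of $\tau_k(X)$ as a single finite sum. They use Gauss reciprocity, a vanishing lemma for weighted Gauss sums, and Mellin transforms. Y.~Murakami and Terashima \cite{MT} obtain the vanishing from the Chinese remainder theorem and changes of sign. Both papers work with the series $\sum\chi_mq^{m^2/4P}$, and rely on \cite{AM} to relate it to $\hat\z_0$.
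\item Y.~Murakami \cite{Mu} treats all negative definite plumbings, using an Euler--Maclaurin formula in several variables and an induction which prunes the tree.
\end{itemize}
Other roots of unity, which we do not consider, are treated for $X$ in \cite{AHLMSS}.

Our proof of Theorem \ref{thm:tree} consists of two lemmas. Lemma \ref{lem:gauss} is not new in substance. The finite Fourier sum in it goes back to \cite{FIMT,Mu}, and the Gaussian integral is the one used by Misteg\aa rd and Murakami \cite{MM} for the non-semisimple invariants, where the integrand has no pole at the origin. The new step, to our knowledge, is Lemma \ref{lem:count}. Its change of sign is akin to those in \cite{FIMT,MT}, but it is made on the tree, and it is not asked to remove the poles. A count of total degree is enough. Thus the limit needs no formula from \cite{LR}, no asymptotic formula and no induction.

We then reverse the order of the argument in \cite{AM}. The residue series and its expansion are theirs, but once the limit is known, the mean value lemma and the Bernoulli identities are unnecessary. The decomposition of $\widetilde\z_k(X)$ which \cite{AM} imports from \cite{LR} comes out as Corollary \ref{cor:largek}.

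For Theorems \ref{thm:borel} and \ref{thm:resum} we claim only brevity, as the ideas are those of \cite{GMP,GM,AM,FIMT}. In Theorem \ref{thm:cs} the description of the representations follows \cite{FS,BC,AM}, and for $\SU(2)$ the values were found in \cite{FS,KK}. We replace the paths of representations used in \cite{KK,AM} by a comparison with one diagonal connection, in the spirit of the orbifold bundles of \cite{FuS}. Theorem 1 of \cite{AM} makes two further assertions, about the components of the moduli space. They play no role in the other theorems and we do not prove them. One of them is false in general, see Remark \ref{rem:inj}.

\subsection*{Organization}

Sections \ref{sec:cs}, \ref{sec:borel} and \ref{sec:resum} contain the proofs of Theorems \ref{thm:cs}, \ref{thm:borel} and \ref{thm:resum}. Section \ref{sec:limit} proves Theorem \ref{thm:tree}. It can be read first, since it uses only the definitions leading to \eqref{eq:gppv}. Section \ref{sec:expansion} deduces the main theorem.

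\section{Complex Chern--Simons values of $X$}\label{sec:cs}

Let $h$ be the class of a regular orbit of the Seifert action of $\R/\Z$ on $X$, and $c_j$ that of the $j$th exceptional orbit. In these generators the standard presentation of the fundamental group reads
\[
\pi_1(X)=\langle h,c_1,\dots,c_n\mid c_j^{p_j}=h,\ c_1^{\beta_1}\cdots c_n^{\beta_n}=1\rangle ,
\]
with $\beta_j$ prime to $p_j$. We say that $\rho:\pi_1(X)\to\SL(2,\C)$ has \emph{type} $m\in\Z$ if each $\rho(c_j)$ is conjugate to $D_j=\diag(e^{\pi im/p_j},e^{-\pi im/p_j})$. Each of $D_j$ and $D_j^{\beta_j}$ is central exactly when $p_j\mid m$.

\begin{proof}[Proof of Theorem \ref{thm:cs}]
\emph{A non-trivial $\rho$ has an admissible type.} Since $\pi_1(X)$ is perfect, the image of $\rho$ is not solvable. So $\rho$ is irreducible and sends the central element $h$ to $\pm1$. Hence $\rho(c_j)$ is diagonalizable with eigenvalues $e^{\pm\pi im_j/p_j}$, where the integers $m_j$ have a common parity. The Chinese remainder theorem gives $m\equiv m_j \pmod{2p_j}$ for all $j$. The elements $h$ and $c_j^{\beta_j}$ generate the group. If at most two of the $\rho(c_j^{\beta_j})$ were non-central, the last relation would make the image abelian. So $m$ is admissible.

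\emph{Every admissible type occurs.} Call a conjugacy class regular if its trace is not $\pm2$. Such a class is determined by its trace. The formula
\[
\tr\left(\begin{pmatrix}a&1\\0&a^{-1}\end{pmatrix}\begin{pmatrix}b&0\\u&b^{-1}\end{pmatrix}\right)=ab+(ab)^{-1}+u
\]
shows that a product of two regular classes contains every regular class. A product of three or more therefore contains both $1$ and $-1$. So there are $U_j\in\SL(2,\C)$ with $\prod_jU_jD_j^{\beta_j}U_j^{-1}=1$, and we put $\rho(c_j)=U_jD_jU_j^{-1}$ and $\rho(h)=(-1)^m$.

\emph{A flat connection $A$ of type $m$ has $\SCS(A)=\theta_m$.} Let the vector field $\xi$ generate the circle action, and let $\alpha$ be an invariant $1$-form with $\alpha(\xi)=1$. Then $\iota_\xi d\alpha=0$, and $\int_X\alpha\wedge d\alpha=1/P$ is minus the Euler number. The connection $A'=\pi im\diag(1,-1)\,\alpha$ has
\[
\SCS(A')=\frac{2(\pi im)^2}{8\pi^2}\int_X\alpha\wedge d\alpha=-\frac{m^2}{4P}.
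\]
The curvatures $K$ of $A$ and $K'$ of $A'$ are both annihilated by $\iota_\xi$. So parallel transport along orbits gives an action of $\R$ on each of the two bundles, preserving its connection, and in both cases $1\in\R$ acts by $(-1)^m$.

These actions are isomorphic. An equivariant isomorphism exists over each exceptional orbit, because the holonomies there are conjugate. Radial parallel transport extends it over an invariant solid torus. Outside these tori the circle acts freely, so it remains to extend a section of a bundle with fibre $\SL(2,\C)$ from the boundary of a surface to the surface. This is possible since $\SL(2,\C)$ is connected and simply connected.

After a gauge transformation, $B=A-A'$ therefore satisfies $\iota_\xi B=0$. The curvature $K_t=(1-t)K'+tK-t(1-t)B\wedge B$ of $A'+tB$ is then annihilated by $\iota_\xi$. So is the $3$-form $\tr(B\wedge K_t)$, which must therefore vanish. Hence $\frac d{dt}\SCS(A'+tB)=\frac1{4\pi^2}\int_X\tr(B\wedge K_t)=0$.
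\end{proof}

\begin{remark}\label{rem:inj}
Contrary to \cite[Theorem 1]{AM}, the action need not separate the components of the moduli space. For $\Sigma(2,3,35)$ the types $1$ and $29$ are admissible, and $\theta_1=\theta_{29}$ since $29^2=1+4P$. They give different values of the locally constant function $\tr\rho(c_3)$.
\end{remark}

\section{The Borel transform and its poles}\label{sec:borel}

The function
\[
F(y)=\big(2\sinh\tfrac y2\big)^{2-n}\prod_{j=1}^n2\sinh\tfrac y{2p_j}
\]
is even and $4\pi iP$-periodic, and $F(y)=y^2/P+O(y^4)$ at the origin. Counting zeros of the factors, we see that its poles are the points $2\pi im$ with $m$ admissible, and that they have order at most $n-2$. At distance at least $1$ from the poles, $F$ grows at most exponentially. This will allow us to move contours for $Fe^{xg}$ within closed sectors on which $\re(xg)<0$.

\begin{proof}[Proof of Theorem \ref{thm:borel}]
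Let $B(\zeta)$ be the right side of \eqref{eq:borel}. The substitution $y=2\kappa\sqrt\zeta$ gives $g(y)=-\zeta$ and
\begin{equation}\label{eq:subst}
\frac1{\pi i}F(y)e^{xg(y)}\,dy=e^{-x\zeta}B(\zeta)\,d\zeta .
\end{equation}
As $F$ is even, $\zI(x)=\int_0^\infty e^{-x\zeta}B(\zeta)\,d\zeta$. By Watson's lemma, $\z_0$ arises from the convergent expansion of $B$ at $0$ on replacing $\zeta^{a-1}$ by $\Gamma(a)x^{-a}$. The Borel transform is by definition the inverse replacement, so $\mathcal B(\z_0)=B$. This function is meromorphic on the universal cover of $\C^*$, hence resurgent. Its poles are the points $-g(2\pi im)=2\pi i\,m^2/4P$ with $m$ admissible, and Theorem \ref{thm:cs} completes the proof.
\end{proof}

\section{The resummation formula for the GPPV invariant}\label{sec:resum}

Let $Y$ be plumbed along a weighted tree with vertex set $V$, and let $s=|V|$. The linking matrix $M$ has the weights on its diagonal and an entry $1$ for each pair of adjacent vertices. We assume that $M$ is negative definite and unimodular. Put
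\[
d_v=2-\deg v,\qquad f(z)=\prod_{v\in V}(z_v-z_v^{-1})^{d_v},\qquad Q(l)=-l\cdot M^{-1}l,\qquad\sigma=\frac{3s+\tr M}4 .
\]
A tree has $s-1$ edges, so $\sum_vd_v=2$. For $\eta\in\{\pm1\}^V$ let $\sum_{l\in\Z^V}c^\eta_lz^l$ be the Laurent expansion of $f$ on the domain where $0<|z_v|^{\eta_v}<1$ for all $v$. The GPPV invariant is
\begin{equation}\label{eq:gppv}
\hat\z_0(Y;q)=q^{-\sigma}\,2^{-s}\sum_\eta\sum_lc_l^\eta\,q^{Q(l)/4}.
\end{equation}
This is the defining integral of \cite[(A.29)]{GPPV}, evaluated term by term. The mean over $\eta$ is the principal value.

\subsection{Proof of Theorem \ref{thm:resum}}

\emph{The first equality.} The tree of $X$ is a star, with a centre $v_0$ of weight $-b$. Its $j$th arm has weights $-a_{j,1},\dots,-a_{j,s_j}\le-2$ and ends in a leaf $v_j$. Here $p_j/r_j=a_{j,1}-1/(a_{j,2}-\cdots)$ and
\begin{equation}\label{eq:euler}
b-\sum_jr_j/p_j=1/P .
\end{equation}
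Let $A_j$ be the block of $-M$ belonging to the $j$th arm. By Cramer's rule, the first and last diagonal entries of $A_j^{-1}$ are $r_j/p_j$ and $r_j^*/p_j$, and the other two corner entries are $1/p_j$. Here $r_j^*\in(0,p_j)$ is the inverse of $r_j$ modulo $p_j$.

If $c^\eta_l\ne0$, then $l$ has an entry $l_0$ at $v_0$, entries $l_j=\pm1$ at the leaves, and zeros elsewhere. The Schur complement of $\bigoplus_jA_j$ in $-M$ is \eqref{eq:euler}, so block inversion gives
\[
Q(l)=\sum_j\frac{r_j^*}{p_j}+\frac{m^2}P,\qquad\text{where } m=Pl_0+\sum_j\frac P{p_j}\,l_j .
\]
The expansion of $f$ depends only on $\eta_{v_0}$. Since $f(z^{-1})=f(z)$ and $Q(-l)=Q(l)$, both choices contribute equally to \eqref{eq:gppv}. The substitution $z_{v_0}=z^P$, $z_{v_j}=z^{P/p_j}$ turns $f$ into $G$ and the monomial with exponent $l$ into $z^m$. Hence
\[
\hat\z_0(X;q)=q^{-\sigma+\frac14\sum_jr_j^*/p_j}\sum_m\chi_mq^{m^2/4P}.
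\]
To recognize the exponent we use the classical formula $12\,\mathfrak s(r_j,p_j)=(r_j+r_j^*)/p_j+\sum_i(a_{j,i}-3)$, see \cite{KM}. With \eqref{eq:euler} it gives $4\sigma-\sum_jr_j^*/p_j=3-1/P-12\sum_j\mathfrak s(r_j,p_j)$. This equals $4\Delta$, because $r_jP/p_j\equiv-1\pmod{p_j}$.

\emph{The second equality.} Put $x=1/\tau$ and
\[
J(x)=\frac1{2\pi i}\int_{-1+i\R}F(y)e^{xg(y)}\,dy .
\]
On this line $F(y)=\sum_m\chi_me^{my/2P}$ converges uniformly, and $e^{xg}$ is a decaying Gaussian. Termwise integration gives
\begin{equation}\label{eq:J}
J(x)=\sqrt{2P\tau/i}\,\sum_m\chi_mq^{m^2/4P}=\frac{\sqrt\tau}{2\lambda}\,q^\Delta\hat\z_0(X;q).
\end{equation}
Let $\gamma_\pm=e^{i(\pi\mp\delta)/2}\R_+$. Inside the left half-plane, where $F$ has no poles, deform the line to the incoming ray opposite to $\gamma_+$ followed by $\gamma_-$. The integrand is even, so
\begin{equation}\label{eq:rays}
J(x)=\frac1{2\pi i}\Big(\int_{\gamma_+}+\int_{\gamma_-}\Big)F(y)e^{xg(y)}\,dy .
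\end{equation}
By \eqref{eq:subst} this equals $\frac12\int_\varGamma e^{-\zeta/\tau}\mathcal B(\z_0)(\zeta)\,d\zeta$. \qed

\section{The radial limit of the GPPV invariant}\label{sec:limit}

We return to a general tree and fix $k\ge2$. For $u\in\C^V$ consider the finite sum over colourings
\[
\Phi(u)=\sum_{\mu\in(\Z/2k)^V}\e\Big(\frac{\mu\cdot M\mu}{4k}\Big)\prod_{v\in V}\Big(2i\sin\big(\tfrac{\pi\mu_v}k+u_v\big)\Big)^{d_v}.
\]
Write $\Phi=\sum_{S\subset V}\Phi_S$, where $\Phi_S$ collects the $\mu$ with $\{v:k\mid\mu_v\}=S$. Put $\mathcal G=e^{-\pi is/4}(2k)^{s/2}$. The surgery definition of $\tau_k$, written out for the plumbing link \cite[(A.12)]{GPPV}, is
\begin{equation}\label{eq:wrt}
4i\sin(\pi/k)\,q_k^\sigma\,\tau_k(Y)=\mathcal G^{-1}\Phi_\emptyset(0).
\end{equation}
We shall see that $\hat\z_0$ is a Gaussian average of the whole of $\Phi$ near $0$, and that the terms with $S\ne\emptyset$ are negligible.

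\subsection{A Gaussian integral}

Write $2\pi i\tau=2\pi i/k-\eps^2\omega$ with $\eps>0$ and $|\omega|=1$. Non-tangential approach to $1/k$ means that $\eps\to0$ while $\re\omega$ stays above a positive constant. Let $d\nu=(\pi\omega)^{-s/2}e^{u\cdot Mu/\omega}\,du$. As $\det(-M)=1$, for all $\eta\in\{\pm1\}^V$ and $l\in\Z^V$ we have
\begin{equation}\label{eq:gaussian}
\int_{\R^V+i\eta}e^{i\eps\,l\cdot u}\,d\nu=e^{-\eps^2\omega\,Q(l)/4}.
\end{equation}

\begin{lemma}\label{lem:gauss}
We have $\displaystyle q^\sigma\hat\z_0(Y;q)=\mathcal G^{-1}\,2^{-s}\sum_\eta\int_{\R^V+i\eta}\Phi(\eps u)\,d\nu$.
\end{lemma}

\begin{proof}
Milgram's formula \cite[Appendix 4]{MH} states that $\sum_{y\in L^*/L}e^{\pi i\langle y,y\rangle}=|L^*/L|^{1/2}e^{\pi i\operatorname{sign}(L)/4}$ for a non-degenerate even lattice $L$. For the Gram matrix $2kM$ it says that $\sum_\mu\e(\mu\cdot M\mu/4k)=\mathcal G$. Translating $\mu$ by the integral vector $M^{-1}l$, we get
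\begin{equation}\label{eq:square}
\sum_\mu\e\Big(\frac{\mu\cdot M\mu+2\,l\cdot\mu}{4k}\Big)=\mathcal G\,q_k^{Q(l)/4}.
\end{equation}
For $u\in\R^V+i\eta$, the product in $\Phi(\eps u)$ is the value of $f$ at $z_v=e^{\pi i\mu_v/k+i\eps u_v}$, and $|z_v|^{\eta_v}=e^{-\eps}$. So \eqref{eq:square} gives
\[
\Phi(\eps u)=\mathcal G\sum_lc^\eta_l\,q_k^{Q(l)/4}e^{i\eps\,l\cdot u},
\]
with uniform convergence in $u$. Integrate by \eqref{eq:gaussian} and compare with \eqref{eq:gppv}.
\end{proof}

\subsection{The omitted colourings}

In this subsection $O(\eps^a)$ denotes a quantity bounded by $\eps^a$ times a fixed polynomial in $|u|$, for all $0<\eps\le1$ and $u\in\R^V+i\eta$.

\begin{lemma}\label{lem:count}
We have $\Phi(\eps u)=\Phi_\emptyset(0)+O(\eps)$.
\end{lemma}

\begin{proof}
For real $a$, the number $w=\sin(a+\eps u_v)$ satisfies $w=\sin a+O(\eps)$ and $|w|\ge\sinh\eps\ge\eps$. In particular $(\sin a)/w=O(1)$. It follows that for every $d\in\Z$
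\begin{equation}\label{eq:sine}
w^d=O(\eps^d)\ \text{ if }\sin a=0,\qquad w^d=(\sin a)^d+O(\eps)\ \text{ if }\sin a\ne0 .
\end{equation}
Hence $\Phi_\emptyset(\eps u)=\Phi_\emptyset(0)+O(\eps)$.

Now let $S\ne\emptyset$, and fix the colours $\mu_v\in\{0,k\}$ on $S$. The sum over the other colours factors over the components $C$ of the forest obtained by deleting $S$. Up to a constant it equals $\prod_{v\in S}(\sin u_v)^{d_v}\prod_CH_C(u)$, where
\[
H_C(u)=\sum_{\mu\in(\Z/2k\,\setminus\{0,k\})^C}(-1)^{\sum_{v}b_v\mu_v}\,\e\Big(\frac{\mu\cdot M_C\,\mu}{4k}\Big)\prod_{v\in C}\sin\big(\tfrac{\pi\mu_v}k+u_v\big)^{d_v}.
\]
Here $M_C$ is the block of $M$ on $C$, and $b_v$ is the number of neighbours of $v$ in $S$ with colour $k$.

Put $d_C=\sum_{v\in C}d_v$. As $C$ is a tree, $d_C$ is $2$ minus the number of edges from $C$ to $S$, so $d_C\le1$. The substitution $\mu\mapsto-\mu$ gives $H_C(0)=(-1)^{d_C}H_C(0)$, so $H_C(0)=0$ when $d_C=1$. By \eqref{eq:sine} we have $H_C(\eps u)=H_C(0)+O(\eps)$, and this is $O(\eps^{d_C})$ in every case. Therefore
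\[
\Phi_S(\eps u)=O\big(\eps^{\sum_{v\in S}d_v+\sum_Cd_C}\big)=O\big(\eps^{\sum_{v\in V}d_v}\big)=O(\eps^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
On each $\R^V+i\eta$ the measure $\nu$ has total mass $1$, and the moments of $|\nu|$ stay bounded during a non-tangential approach. By Lemmas \ref{lem:gauss} and \ref{lem:count}, $q^\sigma\hat\z_0(Y;q)$ tends to $\mathcal G^{-1}\Phi_\emptyset(0)$. By \eqref{eq:wrt}, $\hat\z_0(Y;q)$ tends to $4i\sin(\pi/k)\,\tau_k(Y)$, which is \eqref{eq:limit}.
\end{proof}

\section{The asymptotic expansion of the GPPV invariant}\label{sec:expansion}

By a quasi-polynomial we mean a finite sum $\sum_{\theta\in\Q/\Z}\e(k\theta)f_\theta(k)$ with polynomials $f_\theta$. It agrees with a polynomial on each residue class modulo a common denominator of the $\theta$. So if it tends to $0$ as the integer $k$ tends to infinity, then all $f_\theta$ vanish, by finite Fourier inversion. This gives the uniqueness statements in Theorem \ref{thm:main} and in Corollary \ref{cor:largek} below.

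\subsection{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:tree} gives \eqref{eq:limit} for $X$. Write $x=x_t$. By \eqref{eq:J}, the left side of \eqref{eq:main} is $J(x)$. The point $\tau=1/x$ tends to $1/k$ non-tangentially, so
\begin{equation}\label{eq:Jlimit}
\lim_{t\to0}J(x)=\widetilde\z_k(X).
\end{equation}

\emph{The residue series.} As $\tau$ lies in the open first quadrant, we may rotate both rays in \eqref{eq:rays} to $e^{\pi i/4}\R_+$, closing the contour with arcs whose radii are odd multiples of $\pi$. Only $\gamma_-$ crosses poles, and we obtain
\begin{equation}\label{eq:residues}
J(x)=\zI(x)-\sum_{m\ge1}\ \Res_{y=2\pi im}F(y)e^{xg(y)} .
\end{equation}
We have $g(2\pi im+w)=g(2\pi im)+g(w)-mw/2P$ and $e^{xg(2\pi im)}=\e(k\theta_m)e^{-tm^2}$. If $m\equiv a\pmod{2P}$ with $1\le a\le2P$, the $m$th residue is thus $\e(k\theta_a)e^{-tm^2}N_a(x,m)$, where
\[
N_a(x,m)=\Res_{w=0}\,F(2\pi ia+w)\,e^{x(g(w)-mw/2P)}=\sum_jN_{a,j}(x)\,m^j .
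\]
The Laurent series of $F(2\pi ia+w)=G(e^{\pi ia/P}e^{w/2P})$ has coefficients in $\Q(e^{\pi i/P})$ and a pole of order at most $n-2$. So $N_a$ lies in $\Lambda[x,m]$ and has degree at most $n-3$ in $x$. It vanishes unless $a$ is admissible.

The Euler--Maclaurin formula (see \cite{Za}) gives, as $t\to0$,
\[
\sum_{m\in a+2P\Z_{\ge0}}m^je^{-tm^2}\ \sim\ \frac1{2P}\int_0^\infty m^je^{-tm^2}\,dm-L_{a,j}(t),
\]
where, in terms of Bernoulli polynomials,
\[
L_{a,j}(t)=\sum_{r\ge0}\frac{(2P)^{2r+j}}{2r+j+1}\,B_{2r+j+1}\Big(\frac a{2P}\Big)\frac{(-t)^r}{r!}\in\Q[[t]].
\]
Define
\[
R_\theta(k,t)=\sum_{\substack{1\le a\le2P\\ \theta_a=\theta}}\ \sum_jN_{a,j}\Big(k+\frac{2Pt}{\pi i}\Big)L_{a,j}(t)\in\Lambda[k][[t]].
\]
This series has degree at most $n-3$ in $k$, and by Theorem \ref{thm:cs} it is zero unless $\theta\in\CSs$. Now \eqref{eq:residues} becomes
\begin{equation}\label{eq:withD}
J(x)-\zI(x)+D(t)\ \sim\ \sum_{\theta\in\CSs}\e(k\theta)R_\theta(k,t),
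\end{equation}
where $D$ collects the integrals. Explicitly, with $E(w)=\sum_{a=1}^{2P}\e(k\theta_a)F(2\pi ia+w)$,
\[
D(t)=\frac1{2P}\int_0^\infty e^{-tm^2}\Res_{w=0}\Big(E(w)\,e^{x(g(w)-mw/2P)}\Big)\,dm .
\]

\emph{The limit forces $D=0$.} By \eqref{eq:Jlimit} and \eqref{eq:withD}, $D(t)$ is bounded as $t\to0$. Suppose that $E$ had a pole of order $d\ge1$ at $0$. The last residue would be a polynomial in $x$ and $m$ of degree $d-1$ in $m$, whose top coefficient is a non-zero multiple of $x^{d-1}$. Since $x\to k\neq0$, the product $t^{d/2}D(t)$ would have a non-zero limit, which is a contradiction. So $E$ is regular at $0$, and $D=0$.

As $\zI$ is holomorphic at $k$, formula \eqref{eq:withD} now expands $J(x)$ in non-negative integral powers of $t$. The constant term is $\widetilde\z_k(X)$ by \eqref{eq:Jlimit}. This is \eqref{eq:main}, with $\check\z_\theta(k,t)=R_\theta(k,t)-R_\theta(k,0)$. \qed

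\subsection{The WRT invariant at large level}

The remaining part of \cite[Theorem 2]{AM}, deduced there from \cite{LR}, follows at once.

\begin{corollary}\label{cor:largek}
There are polynomials $\z_\theta$, $\theta\in\CSs$, of degree at most $n-3$, such that for all $k\ge2$
\[
\widetilde\z_k(X)=\zI(k)+\sum_{\theta\in\CSs}\e(k\theta)\,\z_\theta(k).
\]
Replacing $\zI$ by the series $\z_0$ gives the asymptotic expansion of $\widetilde\z_k(X)$ as $k\to\infty$, and this expansion determines the polynomials and the series uniquely.
\end{corollary}

\begin{proof}
Let $t\to0$ in \eqref{eq:withD} and put $\z_\theta(k)=R_\theta(k,0)$.
\end{proof}

\begin{remark}\label{rem:needed}
With the prefactor printed in \cite[Theorem 4]{AM}, the left side of \eqref{eq:main} becomes a constant multiple of $(x_t/k)^{1/2}J(x_t)$. By Theorem \ref{thm:main} and Corollary \ref{cor:largek}, $k$ times the coefficient of $t$ in this function equals a quasi-polynomial plus
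\[
\frac{2P}{\pi i}\Big(k\,(\zI)'(k)+\tfrac12\zI(k)\Big).
\]
Since $F(y)\sim y^2/P$ at $0$, Watson's lemma shows that this last term is asymptotic to a non-zero multiple of $k^{-3/2}$. So the coefficient is not a quasi-polynomial, even along the even integers, although the printed statement would make it one.
\end{remark}

\end{document}
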